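\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}

\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\nti}{n\to\infty}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\Bi}{Bi}

\title{Counting Lambda Terms for General Encodings of Their De Bruijn Indices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{lambda term; asymptotic enumeration; nested radical; stretched exponential; Airy function}

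\begin{document}

\begin{abstract}
Bodini, Gittenberger and Go{\l}\k{e}biewski proved that there are asymptotically $Cn^{-3/2}\rho^{-n}$ closed (or $m$-open) lambda terms of size $n$ if the De Bruijn indices are written in unary. We give an asymptotic equivalent when the size of an index is an arbitrary nondecreasing unbounded function of its value. No growth or regularity condition is needed, and the generating function may even diverge. The equivalent is a Laplace integral, obtained by following a nested radical onto its branch cut.

For positional number systems and for Elias's $\gamma$ and $\delta$ codes we evaluate the integrand. If the indices are written in binary and every symbol counts one, then a stretched exponential $\exp(-(\Psi(\log n)+o(1))n^{\gamma})$ appears, where $\gamma\approx0.354$ and $\Psi$ is a nonconstant periodic function.
\end{abstract}

\maketitle

\section{Introduction}

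We count lambda terms up to renaming of bound variables. In De Bruijn's notation \cite{dB72} a variable is replaced by a number which says how many abstractions one has to climb to reach its binder. The problem is then purely combinatorial.

\begin{definition}
A \emph{lambda term} is a tree generated by the grammar $t::=i\mid\lambda t\mid t\,t$, where the \emph{index} $i$ is a positive integer. The unary nodes are called abstractions and the binary nodes applications. A term is \emph{$m$-open} if each of its indices is at most $m$ plus the number of abstractions above it. The $0$-open terms are called \emph{closed}.
\end{definition}

We give every index a size of its own and set
\[
|i|=w_i,\qquad |\lambda t|=|t|+c,\qquad |t_1t_2|=|t_1|+|t_2|+d .
\]
Let $L_{m,n}$ be the number of $m$-open terms of size $n$. The model includes the following encodings.
\begin{itemize}
\item Unary indices: $w_i=a+b(i-1)$ with $b\ge1$. This is the setting of \cite{BGG18,GG16}. It contains the natural counting of \cite{BGLZ16} and Tromp's binary lambda calculus \cite{Tr06}.
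\item Indices written in base $\beta$: $w_i=a+b\lfloor\log_\beta i\rfloor$ with $b\ge 1$.
\item Tromp's encoding with the unary code replaced by a shorter prefix code, such as one of Elias's codes \cite{El75}.
\end{itemize}

\begin{assumption}\label{ass:1}
The numbers $c,d,w_1,w_2,\dots$ are nonnegative integers such that
\begin{enumerate}
\item $c\ge1$, $d+w_1\ge1$ and $w_i\to\infty$,
\item $w_1\le w_2\le\cdots$,
\item $\gcd(c,d+w_1,d+w_2,\dots)=1$.
\end{enumerate}
\end{assumption}

The first condition says exactly that there are finitely many terms of each size. The second says that a larger index is never cheaper. The third is a normalization: $|t|+d$ is a sum of numbers $c$ and $d+w_i$, so a common divisor can be scaled away. For unary indices these are the hypotheses of \cite{BGG18}.

\subsubsection*{Historical remarks.}
Grygiel and Lescanne \cite{GL15} found the exponential growth rate of closed terms in Tromp's model. For general unary weights, Gittenberger and Go{\l}\k{e}biewski \cite{GG16} determined the order of $L_{m,n}$, and Bodini, Gittenberger and Go{\l}\k{e}biewski \cite[Theorem~1]{BGG18} sharpened this to
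\begin{equation}\label{eq:old}
L_{m,n}\sim Cn^{-3/2}\rho^{-n}.
\end{equation}
Bendkowski, Bodini and Dovgal \cite{BBD19} gave another proof and many limit laws, by means of a general theorem on infinite systems of equations which approach a limiting system exponentially fast. In all these works the closed terms form a positive proportion of all terms, and they are analyzed by comparison with all terms. For short encodings this proportion can tend to zero faster than any power of $n$, so another method is needed. Models in which all variables have the same size \cite{BGGJ13,DGKRTZ13} violate Assumption~\ref{ass:1} and are not treated here.

We take from \cite{BGG18,GG16} the approximation by terms with bounded indices. Our recurrence resembles the Riccati equation of a Schr\"odinger operator with a slowly decreasing repulsive potential (\emph{cf.}\ Yafaev \cite{Ya82}), and two tools come from that area. One is the use of the hyperbolic metric to control a recurrence, as in Froese, Hasler and Spitzer \cite{FHS06}. The other is the Liouville--Green approximation with Airy functions at a turning point \cite{Ol74}.

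\subsubsection*{Notations.}
We write $y^+=\max(y,0)$, and $F\asymp G$ if $F=O(G)$ and $G=O(F)$. The sizes and $m$ are fixed, and all constants may depend on them. The open \emph{lower} half-plane is denoted by $\HH$, and $\dist$ is the distance induced on it by $|\mathrm dk|/|\Im k|$. By the Schwarz--Pick lemma, holomorphic maps $\HH\to\HH$ do not increase this distance. Real M\"obius maps of positive determinant preserve it.

\subsubsection*{Plan of the paper and results.}
Section~\ref{sec:main} contains the main result, Theorem~\ref{thm:main}, which is an asymptotic equivalent of $L_{m,n}$ under Assumption~\ref{ass:1} alone. In this generality the equivalent is an integral. It implies an elementary formula which is accurate up to a polynomial factor, and it contains \eqref{eq:old}. In Section~\ref{sec:digits} we express the integrand by elementary and Airy functions for short codes whose length depends on the number of digits of the index. In Section~\ref{sec:ex} we evaluate the integral for positional systems and discuss Elias's codes.

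\section{The asymptotic number of lambda terms}\label{sec:main}

\subsection{Generating functions and the main result}

Put $e_i=d+w_i$ and $U_j(z)=\sum_{i=1}^jz^{e_i}$. A $j$-open term is an index $i\le j$, or an abstraction of a $(j+1)$-open term, or an application of two $j$-open terms. Hence the formal series $Y_j(z)=\sum_nL_{j,n}z^{n+d}$ satisfy
\begin{equation}\label{eq:Y}
Y_j=U_j+z^cY_{j+1}+Y_j^2 .
\end{equation}
The substitution $1-2Y_j=z^c(1+2k_j)$ turns this into
\begin{equation}\label{eq:k}
k_{j+1}=k_j+k_j^2-V_j,\qquad\text{where}\quad V_j(z)=\frac{(1-z^c)^2-4U_j(z)}{4z^{2c}} .
\end{equation}
For $j\ge1$ let $\rho_j$ be the unique zero of $V_j$ in $(0,1)$. These zeros decrease to a limit $\rho\in[0,1)$. Either $\rho$ solves $(1-x^c)^2=4\sum_ix^{e_i}$, or this equation has no solution in $(0,1)$ and $\rho$ is the radius of convergence of the series, which may be $0$.

Let $\rho<x<1$. Since $V_j(x)-V_{j+1}(x)=x^{e_{j+1}-2c}$, the sequence $V_j(x)$ is decreasing and convex. Let $v(t)$, $t\ge0$, be its piecewise linear interpolation and $s(t)=|v(t)|^{1/2}$. Define $M=M(x)$ and $\ell=\ell(x)>0$ by
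\[
M=\min\{j:V_j(x)\le0\},\qquad \ell\,s(M+\ell)=1 .
\]
To the levels below $M$ we attach a finite real nested radical. Put $\kappa_j=0$ for $j\ge M$ and
\begin{equation}\label{eq:kappa}
\kappa_j=-\tfrac12+\sqrt{\tfrac14+V_j(x)+\kappa_{j+1}}\quad(j<M),\qquad
P_j(x)=\prod_{i\ge j}\frac1{1+2\kappa_i},\qquad B=\sum_{j=m}^{M-1}P_j(x).
\end{equation}
To the levels above $M$ we attach the solution on $[M,\infty)$ of the linear problem
\begin{equation}\label{eq:f}
f''=vf,\qquad f'(t)/f(t)\sim\ii s(t)\quad(t\to\infty),\qquad \Im(\bar ff')=1 .
\end{equation}
By Lemma~\ref{l:above} it exists and is unique up to a factor of modulus one. Set
\[
Q(x)=|f(M)-Bf'(M)|^{-2}.
\]

\begin{theorem}\label{thm:main}
Let Assumption~\ref{ass:1} hold, let $m\ge0$, and fix $x_0>\rho$ sufficiently close to $\rho$. Then
\begin{equation}\label{eq:main}
L_{m,n}\sim\frac1\pi\int_\rho^{x_0}P_m(x)\,Q(x)\,x^{c-d-n-1}\dd x,\qquad\text{as }\nti .
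\end{equation}
Moreover, $Q(x)\asymp1/\ell(x)$ on $(\rho,x_0]$.
\end{theorem}

The proof has two main parts. We first show that $x^cP_mQ$ is asymptotically the imaginary part of a truncated generating function on its branch cut. Then we move Cauchy's integral onto this cut. The second part needs care, because the truncations have no common domain of analyticity beyond $|z|=\rho$ in general.

\subsection{The real radical}

Fix $i_0>m$ such that $\gcd(c,e_1,\dots,e_{i_0})=1$ and $e_i\ge2c$ for $i>i_0$. We take $x_0\le\rho_{i_0}$ and put $c_0=(1-x_0^c)/4$. From now on $\rho<x\le x_0$. We shall often use \eqref{eq:kappa} in the form
\begin{equation}\label{eq:diff}
\kappa_j-\kappa_{j+1}=V_j^+-\kappa_j^2\qquad(j\ge0).
\end{equation}

\begin{lemma}\label{l:real}
\begin{enumerate}
\item[(a)] $-xV_j'(x)\ge c_0x^{-2c}$ for all $j$.
\item[(b)] $\kappa_j$ is nonincreasing in $j$ and in $x$. Also $\kappa_j^2\le V_j^+$ and $1+2\kappa_j\le x^{-c}$.
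\item[(c)] If $x\le y\le x_0$, then $P_m(x)\le P_m(y)\,(x/y)^{2c_0(M(y)-m)}$.
\item[(d)] $\ell\to\infty$ as $x\to\rho$. For $j<M$ we have $P_j\le(1+1/\ell)^{-(M-j-2\ell-2)}$. In particular $B=O(\ell)$.
\item[(e)] $\rho_h=h^{-o(1)}$ as $h\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) With $p=x^c$ we have $-p^2xV_j'=c(1-p)/2+\sum_{i\le j}(e_i-2c)x^{e_i}$. The negative terms have total modulus at most $(2c-1)U_{i_0}(x)\le(2c-1)(1-p)/4$.

(b) Monotonicity follows by downward induction. Then \eqref{eq:diff} gives $\kappa_j^2\le V_j^+\le(1-p)^2/(4p^2)$.

(c) Let $j<M(y)$. On $(\rho,y]$ we have $(1+2\kappa_j)^2=1+4V_j+4\kappa_{j+1}$, which is continuous and piecewise smooth. By (a) and (b), the derivative of $\log(1+2\kappa_j)$ with respect to $\log x$ is at most $-2c_0$. Integrate, and use monotonicity for the remaining factors.

(d) Let $\eps=V_{M-1}-V_M=x^{e_M-2c}$, which tends to $0$ as $x\to\rho$. Convexity gives $\ell^{-2}=-v(M+\ell)\le(\ell+1)\eps$, so $\ell\to\infty$. It also gives $V_i\ge(\ell+1)\eps\ge\ell^{-2}$ for $i\le M-\ell-2$. Suppose that $j\le M-2\ell-2$ and $\kappa_j<1/(2\ell)$. By \eqref{eq:diff}, $\kappa_i-\kappa_{i+1}\ge3/(4\ell^2)$ for $j\le i<j+\ell$. Hence $\kappa_j\ge3/(4\ell)$, a contradiction. So $1+2\kappa_j\ge1+1/\ell$ for all such $j$.

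(e) We may assume $\rho=0$, so that $U_h(\rho_h)\to1/4$. For fixed $i$ we have $U_h(\rho_h)\le i\rho_h+h\rho_h^{e_i}$. Thus $\rho_h\ge(5h)^{-1/e_i}$ for large $h$, and $e_i$ can be taken arbitrarily large.
\end{proof}

\subsection{The radical on the branch cut}\label{sec:cut}

Let $F_j(k)=k+k^2-V_j$ and $G_j(k)=-\frac12+\sqrt{\frac14+V_j+k}$, with the principal root. The map $G_j$ sends $\HH$ into $\HH$, and $G_j(F_j(k))=k$ if $\Re k>-1/2$. For an integer $H$ with $\rho_H<x$ define
\begin{equation}\label{eq:bv}
k_j^H=-\ii s(H)\quad(j\ge H),\qquad k_j^H=G_j(k_{j+1}^H)\quad(j<H).
\end{equation}
This solves \eqref{eq:k} for the \emph{frozen} function $v(\min(t,H))$. Let $\ell^H\ge\ell$ be the length $\ell$ formed with the frozen function.

\begin{lemma}\label{l:above}
Problem \eqref{eq:f} has a solution, unique up to a factor of modulus one. The function $g=-f'/f$ satisfies
\begin{equation}\label{eq:g}
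\dist(g(t),-\ii s(t))\le\frac1{(t-M)s(t)}\qquad(t>M).
\end{equation}
If $x_0$ is close enough to $\rho$, then $\dist(g(M),-\ii/\ell)$ and $\dist(k_M^H,-\ii/\ell^H)$ are bounded uniformly in $x$ and $H$. Finally, $\dist(k_M^H,g(M))\to0$ if $x\to\rho$ and $(H-M)s(H)\to\infty$.
\end{lemma}

\begin{proof}
Until the last paragraph we work with the frozen function and omit the superscript $H$. On $[M,\infty)$ both $s^2$ and $s$ are concave and nondecreasing. If $q_j,q_{j+1}\in\HH$ and $\Re q_j>-1/2$, then the Schwarz--Pick lemma gives
\begin{equation}\label{eq:SP}
\dist(k_j,q_j)\le\dist(k_{j+1},q_{j+1})+\dist(q_{j+1},F_j(q_j)).
\end{equation}
For $j>M$ write $s_j=s(j)$ and $\varphi_j=(s_{j+1}-s_j)/(2s_j)$. This sequence is nonincreasing, $\varphi_H=0$, and
\[
\varphi_j\le\frac{s_{j+1}^2-s_j^2}{4s_j^2}\le\frac1{4(j-M)} .
\]
Take $q_j=-\ii s_j+\varphi_j$. Then $q_H=k_H$ and $F_j(q_j)=-\ii s_{j+1}+\varphi_j+\varphi_j^2$. So \eqref{eq:SP} yields
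\[
\dist(k_j,q_j)\le\sum_{i\ge j}\frac{\varphi_i-\varphi_{i+1}+\varphi_i^2}{s_{i+1}}
\le\frac{\varphi_j}{s_j}+\varphi_j\sum_{i\ge j}\frac{s_{i+1}-s_i}{2s_is_{i+1}}\le\frac{3\varphi_j}{2s_j}.
\]
Since $\dist(q_j,-\ii s_j)\le\varphi_j/s_j$, we obtain
\begin{equation}\label{eq:kfar}
\dist(k_j,-\ii s_j)\le\frac1{(j-M)s_j}\qquad(j>M).
\end{equation}

Let $g$ solve $g'=g^2-v$ with $g(H)=-\ii s(H)$. This is the Riccati equation of $f''=vf$, so its flow consists of real M\"obius isometries of $\HH$. Put $\varphi=s'/(2s)$, with the right derivative, and $q=-\ii s+\varphi$. Again $\varphi$ is nonincreasing and at most $1/(4(t-M))$. Between integers, $q'-q^2+v=\varphi'-\varphi^2$. Transport the points $q(u)$, $t\le u\le H$, to time $t$ by the flow. They form a path from $q(t)$ to $g(t)$ whose length, jumps included, is at most
\[
\int_t^H\frac{|\mathrm d\varphi|+\varphi^2\dd u}{s}\le\frac{3\varphi(t)}{2s(t)} .
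\]
This proves \eqref{eq:g} in the frozen case.

Now fix $T\ge1$ and let $J=M+\lceil T\ell\rceil$. By concavity, $|v|\le2T/\ell^2$ on $[M,J]$, and $s_J\ge1/\ell$. Both $k_J$ and $g(J)$ are within distance $1/T$ of $-\ii s_J$. The function $y\mapsto\ell g(M+\ell y)$ solves a Riccati equation with coefficient bounded by $2T$ on an interval of length at most $2T$. The flow is therefore given by matrices in a compact subset of $\mathrm{SL}_2(\mathbb R)$, and the function stays in a compact subset of $\HH$ which depends only on $T$. For $T=1$ this gives $\dist(g(M),-\ii/\ell)=O(1)$. It also gives $g=O_T(\ell^{-1})$, $g'=O_T(\ell^{-2})$ and $1/|\Im g|=O_T(\ell)$ on $[M,J]$. Hence, for $M\le j<J$,
\[
F_j(g(j))-g(j+1)=\int_j^{j+1}\bigl(g(j)^2-g(t)^2+v(t)-V_j\bigr)\dd t=O_T(\ell^{-3}+V_j-V_{j+1}).
\]
These errors add up to $O_T(\ell^{-2})$. For large $\ell$, \eqref{eq:SP} with $q_j=g(j)$ now shows that $\dist(k_M,g(M))\le2/T+O_T(1/\ell)$. So this distance tends to $0$ as $x\to\rho$, uniformly in $H$.

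It remains to remove the freezing. Write $g^H$ for the function just studied. For $H'>H>M$, the isometry property and \eqref{eq:g} give
\[
\dist(g^H(M),g^{H'}(M))=\dist(-\ii s(H),g^{H'}(H))\le\frac1{(H-M)s(H)} .
\]
Hence $g^H$ converges to a solution $g$ which satisfies \eqref{eq:g}, and the same bound holds for $\dist(g^H(M),g(M))$. Two solutions in $\HH$ keep a constant distance, so only one is asymptotic to $-\ii s$. Finally, $g$ determines $f$ up to a constant factor, and the normalization in \eqref{eq:f} reads $|f|^2|\Im g|=1$.
\end{proof}

\begin{remark}\label{r:stab}
Suppose that $R\asymp\ell$ and that $R^2v(M+Ry)\to\hat v(y)$ for all $y>0$, along a sequence of values of $x$. Then $Rg(M)\to-\hat f'(0)/\hat f(0)$, where $\hat f$ solves \eqref{eq:f} for $\hat v$. Indeed, $Rg(M)$ stays in a compact subset of $\HH$. Every subsequential limit of $Rg(M+Ry)$ solves the limiting Riccati equation and inherits \eqref{eq:g}, and this determines it.
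\end{remark}

\begin{lemma}\label{l:dens}
We have $Q\asymp1/\ell$ and $|\Im k_m^H|=O(P_m)$, uniformly for $\rho_H<x\le x_0$. If $x\to\rho$ and $(H-M)s(H)\to\infty$, then $|\Im k_m^H|\sim P_mQ$.
\end{lemma}

\begin{proof}
Let $\zeta=1/g(M)$. The normalization of $f$ gives $Q=\Im\zeta/|\zeta+B|^2$. By Lemmas~\ref{l:real}(d) and~\ref{l:above}, $\Im\zeta\asymp|\zeta+B|\asymp\ell$. This proves the first claim.

For $j\le M$ put $\delta_j=k_j^H-\kappa_j\in\HH$. For $j<M$ we have $\delta_{j+1}=\delta_j(1+2\kappa_j+\delta_j)$, which can be written as
\begin{equation}\label{eq:recip}
\frac{P_j}{\delta_j}=\frac{P_{j+1}}{\delta_{j+1}}+\frac{P_j}{1+2\kappa_j+\delta_j}.
\end{equation}
The last term has positive imaginary part. Hence $\Im(P_j/\delta_j)\ge\Im(1/k_M^H)\asymp\ell^H$, and so $\delta_j=O(P_j/\ell)$. For $j=m$ this is the second claim.

Since $2\kappa_jP_j=P_{j+1}-P_j$, the last term of \eqref{eq:recip} equals $P_j+O(P_{j+1}-P_j+P_j/\ell)$. Summation gives $P_m/\delta_m=1/k_M^H+B+O(1)$. In the limit considered, this is $\zeta+B+o(\ell)$ by Lemma~\ref{l:above}. Taking reciprocals and then imaginary parts proves the third claim.
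\end{proof}

\subsection{The contour}

Let $Y_j^h$ be the part of $Y_j$ which counts the terms whose indices are all at most $h$, and define $k_j^h$ by $1-2Y_j^h=z^c(1+2k_j^h)$. Equations \eqref{eq:Y} and \eqref{eq:k} hold for these series when $j\le h$, and $Y_{h+1}^h=Y_h^h$. Thus
\[
2Y_h^h=1-z^c-\sqrt{(1-z^c)^2-4U_h}.
\]
This series dominates $Y_j^h$ coefficientwise, and by Pringsheim's theorem and monotone convergence it converges for $|z|\le\rho_h$. For real $0<r\le\rho_h$ it follows that $k_h^h=\sqrt{V_h}$ and $k_j^h=G_j(k_{j+1}^h)$. If also $\rho<r\le x_0$, then $k_h^h\ge\kappa_h$, and downward induction gives
\begin{equation}\label{eq:major}
1-2Y_j^h(r)\ge r^c(1+2\kappa_j(r))\qquad(j\le h).
\end{equation}

Let $n$ be large and put
\[
N=n+d,\qquad H=n^5,\qquad h_0=\lfloor n^{1/4}\rfloor,\qquad\theta_0=n^{-1/20},\qquad x_1=\rho_{h_0}(1+n^{-2/3}).
\]
An $m$-open term of size $n$ has no index larger than $m+n$, so $L_{m,n}=[z^N]Y_m^H$. By Lemma~\ref{l:real}(e), every $r\in[\rho_H,x_0]$ is $n^{-o(1)}$. Errors will be measured against
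\[
Z=\max_{\rho<x\le x_0}x^{-N}P_m(x).
\]
By Lemma~\ref{l:real}(c), the maximum is attained at a point $x_*$ with $M(x_*)=O(n)$. Also $x_*\to\rho$, since $0<P_m\le1$.

\begin{proposition}\label{p:contour}
With $k_m^H(x)$ as in \eqref{eq:bv},
\[
L_{m,n}=\frac1\pi\int_{\rho_H}^{x_1}|\Im k_m^H(x)|\,x^{c-N-1}\dd x+O\bigl(Z\exp(-n^{1/9})\bigr).
\]
\end{proposition}

\begin{proof}
Write $z=r\ee^{\ii\theta}$ and $p=r^c$. Throughout, $h_0\le h\le H$.

\smallskip\noindent\emph{Step 1: continuation to a sector.}
Let $0<r\le x_0$, $0<\theta\le\theta_0$ and $j\le H$. Then
\[
-p^2\Im V_j(z)=\tfrac12\sin(c\theta)(\cos(c\theta)-p)+\sum_{i\le j}r^{e_i}\sin((e_i-2c)\theta).
\]
The terms with $e_i<2c$ are bounded as in Lemma~\ref{l:real}(a). Those with $2c\le e_i\le1/\theta_0$ are nonnegative. The others have total modulus at most $\theta H\max_{e>1/\theta_0}ex_0^e=o(\theta)$. Hence
\begin{equation}\label{eq:ImV}
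\Im V_j(z)\le-c_0\theta/2 .
\end{equation}
Therefore $k_h^h=\sqrt{V_h}$ and $k_j^h=G_j(k_{j+1}^h)$ continue our functions analytically to the sector, with values in $\HH$. They extend continuously to $\theta=0$. The boundary values are real for $r\le\rho_h$ and are given by \eqref{eq:bv} for $r>\rho_h$.

For $\rho_H\le r\le x_1$ let $h(r)$ be the largest $h\in[h_0,H]$ with $\rho_h\ge r$, or $h_0$ if there is none. Then $U_{h(r)}(r)\le1$, so $|V_j(z)|\le2(1+(j-h(r))^+)/p^2$. Downward induction, using $|k_j|\le\frac12+(\frac14+|V_j|+|k_{j+1}|)^{1/2}$, gives in the sector
\begin{equation}\label{eq:size}
|k_j^h(z)|\le4\bigl(1+(j-h(r))^+\bigr)/p\qquad(j\le h).
\end{equation}

\smallskip\noindent\emph{Step 2: away from the positive axis.}
Let $\theta_0\le|\theta|\le\pi$. Assume that $\rho_H\le r\le\rho_h$, or that $h=h_0$ and $\rho_h<r\le x_1$. Put $\bar r=\min(r,\rho_h)$. We claim that
\begin{equation}\label{eq:gap}
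1-2|Y_j^h(z)|\ge p\,(1+2\kappa_j(\bar r))(1+n^{-1/9})\qquad(j\le h),
\end{equation}
where in the second case $Y_j^h$ is continued analytically along radii.

The series $Y_j^h$ counts the closed terms $\lambda^{i_0}i$ for $i\le i_0$, $\lambda^{i_0+1}1$ and $\lambda^{i_0}(1\,1)$. The differences of their sizes have greatest common divisor $1$. So for two of the corresponding exponents $\nu,\nu'$, the number $1-\cos((\nu-\nu')\theta)$ is at least a positive constant times $\theta^2$. In the first case we get
\[
Y_j^h(r)-|Y_j^h(z)|\ge r^\nu+r^{\nu'}-|z^\nu+z^{\nu'}|\ge\theta_0^2n^{-o(1)}\ge n^{-1/9}.
\]
By \eqref{eq:major} and Lemma~\ref{l:real}(b), this proves \eqref{eq:gap}, even with $2n^{-1/9}$ in place of $n^{-1/9}$.

In the second case move radially from $z'=\bar r\ee^{\ii\theta}$ to $z$. It suffices to show that each $Y_j^h$ changes by at most $n^{-1/4}$. On the way, $z^c$ and the $U_j$ with $j\le h$ change by $O(h_0n^{-2/3})=O(n^{-5/12})$. At $z'$ the radicand $(1-z^c)^2-4U_h=(1-z^c-2Y_h^h)^2$ has modulus at least $4n^{-2/9}$. So it does not vanish on the way, and $Y_h^h$ changes by $O(n^{-5/12+1/9})=o(n^{-1/4})$.

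Now suppose that the assertion holds for $j+1$. The radicand $1-4U_j-4z^cY_{j+1}^h=(1-2Y_j^h)^2$ then changes by at most $4\bar r^cn^{-1/4}+O(n^{-5/12})$, while $|1-2Y_j^h(z')|\ge\bar r^c(1+2n^{-1/9})$. So it does not vanish either, and $Y_j^h$ changes by at most
\[
n^{-1/4}\,\frac{1+n^{-1/6+o(1)}}{1+2n^{-1/9}}\le n^{-1/4}.
\]

\smallskip\noindent\emph{Step 3: the arcs.}
Let $h>h_0$, $r=\rho_h$ and $\theta_0\le|\theta|\le\pi$. By \eqref{eq:Y},
\[
Y_j^h-Y_j^{h-1}=\frac{z^c\,(Y_{j+1}^h-Y_{j+1}^{h-1})}{1-Y_j^h-Y_j^{h-1}}\qquad(j<h).
\]
Since $|Y_h^h-Y_h^{h-1}|\le1$ and $\frac14-\frac19>\frac18$, \eqref{eq:gap} gives
\begin{equation}\label{eq:arc}
|Y_m^h-Y_m^{h-1}|\,r^{-N}\le r^{-N}P_m(r)(1+n^{-1/9})^{-(h-m)}\le Z\exp(-n^{1/8}).
\end{equation}

\smallskip\noindent\emph{Step 4: the ray.}
Let $\theta=\theta_0$, $\rho_H<r\le x_1$ and $h=h(r)$. The differences $D_j=k_j^H-k_j^h$ satisfy $D_{j+1}=(1+k_j^H+k_j^h)D_j$ for $j<h$. We first show that they become small within $T=\lfloor n^{1/10}\rfloor$ levels.

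Let $k_j$ be either of the two sequences and $y_j=|\Im k_j|$. By \eqref{eq:k},
\[
y_j(1+2\Re k_j)=y_{j+1}+|\Im V_j|\qquad(j\le h).
\]
Together with \eqref{eq:ImV} and \eqref{eq:size}, this gives $\theta_0n^{-o(1)}\le y_j\le n^{o(1)}$ for $j\le h$. Hence
\[
\prod_{j=h-T}^{h-1}(1+2\Re k_j)=\frac{y_h}{y_{h-T}}\prod_{j=h-T}^{h-1}\Bigl(1+\frac{|\Im V_j|}{y_{j+1}}\Bigr)\ge\exp(n^{1/20-o(1)}).
\]
Now $|1+k_j^H+k_j^h|$ is at least the geometric mean of $1+2\Re k_j^H$ and $1+2\Re k_j^h$. It follows that $|D_{h-T}|\le1/n$.

Suppose that $j<h-T$ and $|D_{j+1}|\le1/n$. Both $1+2k_j^H$ and $1+2k_j^h$ lie in the fourth quadrant, and $|1+2k_j^h|\ge1$ by \eqref{eq:gap}. So their mean has modulus at least $1/2$, and $|D_j|\le2/n$. Using \eqref{eq:gap} again,
\[
|1+k_j^H+k_j^h|\ge|1+2k_j^h|-2/n\ge(1+2\kappa_j(\bar r))(1+\tfrac12n^{-1/9}).
\]
In particular $|D_j|\le1/n$, so the last estimate holds for all $j<h-T$. Since $M(\bar r)\le h+1$, the product $P_m(\bar r)$ has at most $T+1$ further factors, each at least $1/n$. Consequently
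\begin{equation}\label{eq:ray}
|Y_m^H-Y_m^{h(r)}|\,r^{-N}\le\bar r^{-N}P_m(\bar r)\,n^{T+1}(1+\tfrac12n^{-1/9})^{-(h-T-m)}\le Z\exp(-n^{1/8}).
\end{equation}

\smallskip\noindent\emph{Step 5: Cauchy's formula.}
Write $Y_m^H=Y_m^{h_0}+\sum_{h_0<h\le H}(Y_m^h-Y_m^{h-1})$ and use a separate contour for each summand. All contours are symmetric about the real axis, so we describe their upper halves.
\begin{itemize}
\item For $Y_m^{h_0}$, go along the upper side of the axis from $\rho_{h_0}$ to $x_1$, and then around $|z|=x_1$.
\item For the $h$th difference, go along the upper side of the axis from $\rho_h$ to $x_1$, along $|z|=x_1$ to the angle $\theta_0$, back along the ray to radius $\rho_h$, and then around $|z|=\rho_h$.
\end{itemize}
Steps 1 and 2 justify these deformations. The pieces on the axis add up to
\[
\frac1\pi\int_{\rho_H}^{x_1}\Im Y_m^H(x+\ii0)\,x^{-N-1}\dd x,
\]
which is the stated main term. The arcs of radius $\rho_h$ are covered by \eqref{eq:arc}. On the ray the summands add up to $Y_m^H-Y_m^{h(r)}$, which is covered by \eqref{eq:ray}. On $|z|=x_1$ they add up to $Y_m^H$ for $|\theta|\le\theta_0$ and to $Y_m^{h_0}$ otherwise. Both are bounded, by \eqref{eq:size} and \eqref{eq:gap}, so this circle contributes $O(x_1^{-N})$. Finally, Lemma~\ref{l:real}(b) gives $Z\ge\rho_{h_0}^{-N}n^{-h_0}$, whence
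\begin{equation}\label{eq:x1}
x_1^{-N}\le Z\exp(-\tfrac12n^{1/3}).
\end{equation}
This completes the proof.
\end{proof}

\subsection{Proof of the theorem and first consequences}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $I_n$ be the right-hand side of \eqref{eq:main}. We begin with a lower bound. Let $h=M(x_*)=O(n)$ and $1+1/n\le x/x_*\le1+2/n$. Then $x^{-N}P_m(x)\asymp Z$, and $-V_h(x)\ge c_0/(2n)$ by Lemma~\ref{l:real}(a). So either $\ell\le h$ or $\ell^{-2}\ge c_0/(2n)$. In both cases $\ell=O(n)$, and Lemma~\ref{l:dens} gives
\begin{equation}\label{eq:lower}
I_n\ge Zn^{-2-o(1)}.
\end{equation}
Next put $x_2=\rho_{n^3}(1+n^{-3})$. Lemma~\ref{l:real}(c) with $y=\rho_{n^3}$ shows that
\begin{equation}\label{eq:small}
\int_\rho^{x_2}P_m(x)x^{-N-1}\dd x=O(Zn^{-3}).
\end{equation}
By Lemma~\ref{l:dens}, the range $x\le x_2$ therefore contributes $o(I_n)$, both to $I_n$ and to the integral in Proposition~\ref{p:contour}. By \eqref{eq:x1}, the range $x\ge x_1$ contributes $o(I_n)$ to $I_n$.

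For $x_2\le x\le x_1$ we have $M\le n^3$ and $s(H)^2\ge-V_{n^3}(x)\ge c_0/(2n^3)$. Thus $(H-M)s(H)\to\infty$, and also $x\to\rho$. By Lemma~\ref{l:dens}, $|\Im k_m^H|\sim P_mQ$ uniformly in this range. Now apply Proposition~\ref{p:contour}.
\end{proof}

If a polynomial factor is tolerated, then the radical and the differential equation can both be discarded. Put
\[
S(x)=\sum_{j\ge m}\log\Bigl(1+2\sqrt{V_j(x)^+}\Bigr).
\]

\begin{corollary}\label{c:poly}
Under Assumption~\ref{ass:1}, $L_{m,n}=n^{O(1)}\sup_{\rho<x\le x_0}x^{-n}\ee^{-S(x)}$.
\end{corollary}

\begin{proof}
By \eqref{eq:lower} and \eqref{eq:small}, $L_{m,n}=n^{O(1)}Z$. By Lemma~\ref{l:real}(b), $P_m\ge\ee^{-S}$. Since $x_*^{-d}=n^{o(1)}$, it remains to show that $\sum_{m\le j<M}(s(j)-\kappa_j)=O(\log n)$ at $x=x_*$. We use $s(j)^2-\kappa_j^2=\kappa_j-\kappa_{j+1}$. If $\kappa_j\ge1/M$, then $s(j)-\kappa_j\le(\kappa_j-\kappa_{j+1})/\kappa_j$, and these terms add up to at most $1+\log(1+M\kappa_m)=O(\log n)$. Otherwise $s(j)-\kappa_j\le\sqrt{\kappa_j-\kappa_{j+1}}$, and these terms add up to at most $1$ by the Cauchy--Schwarz inequality.
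\end{proof}

Let us also see how Theorem~\ref{thm:main} returns \eqref{eq:old} for long codes, and in particular for unary ones. If $\rho>0$, we write $\kappa_j(\rho)$ for the monotone limit of $\kappa_j$ as $x\to\rho$.

\begin{corollary}\label{c:short}
Suppose that $\rho>0$ and $\sum_ii^2\rho^{w_i}<\infty$. Let $V_\infty=\lim_jV_j$ and $\lambda=-\rho V_\infty'(\rho)$. Then \eqref{eq:old} holds with
\[
C=\frac{\rho^{c-d}\sqrt\lambda}{2\sqrt\pi}\prod_{j\ge m}\frac1{1+2\kappa_j(\rho)}>0 .
\]
\end{corollary}

\begin{proof}
Since $\rho^{e_i}=O(i^{-2})$, the series $\sum z^{e_i}$ converges at $\rho^{2/3}>\rho$. So $V_j\to V_\infty$ uniformly near $\rho$, together with the derivatives, and $V_\infty(\rho)=0$. Let $x=\rho\ee^u$ with $u\to0$, and put $\omega^2=-V_\infty(x)\sim\lambda u$. As $j\to\infty$ we have $V_j(\rho)=o(j^{-2})$ and $V_j(x)=V_j(\rho)-(1+o(1))\omega^2$. Hence $v(y/\omega)\sim-\omega^2$ for each fixed $y>0$.

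It follows that $B\le M=o(1/\omega)$ and $\ell\sim1/\omega$. Remark~\ref{r:stab} with $\hat v=-1$ gives $g(M)\sim-\ii\omega$, so $Q\sim\sqrt{\lambda u}$. By \eqref{eq:diff}, $\kappa_j\le\sum_{i\ge j}V_i(\rho)$, which is summable in $j$. So $P_m(x)$ tends to the stated product, and this product is positive. It remains to use $\int_0^\infty\sqrt u\,\ee^{-nu}\dd u=\frac12\sqrt\pi\,n^{-3/2}$.
\end{proof}

\section{Sizes which depend on the number of digits}\label{sec:digits}

We turn to short codes, to which Corollary~\ref{c:short} does not apply.

\begin{assumption}\label{ass:2}
There is an integer $\beta\ge2$ such that $w_i$ depends only on $\lfloor\log_\beta i\rfloor$. The jumps $b_k=w_{\beta^k}-w_{\beta^k-1}$, $k\ge1$, are positive and bounded. For some $\vartheta<3$ we have $\rho^{w_i}\ge i^{-\vartheta}$ for all large $i$.
\end{assumption}

Now $\rho>0$, and $v$ has corners only at the points $\beta^k-1$. Choose a corner $\beta^k-1$ nearest to $M(x)$, and let $-R^{-3}$ be the slope of $v$ to its left. Put
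\[
\mu(x)=x^{b_k/3},\qquad\tau(x)=R^2V_{\beta^k-1}(x).
\]
With $\mathcal E=\Bi+\ii\Ai$ define
\[
A(\mu,\tau)=\frac{\mu\exp\bigl(\frac43(\mu^{-3}-1)(\tau^+)^{3/2}\bigr)}{\pi^2\,\bigl|\mu\Ai(\tau)\,\mathcal E'(\tau/\mu^2)-\Ai'(\tau)\,\mathcal E(\tau/\mu^2)\bigr|^2}.
\]
We use the Wronskian $\Ai\Bi'-\Ai'\Bi=1/\pi$ and the following classical estimates for $y\to+\infty$, together with their differentiated forms \cite[Chapter~11]{Ol74}:
\[
\Ai(y)\sim\frac{\ee^{-\frac23y^{3/2}}}{2\sqrt\pi\,y^{1/4}},\qquad
\Bi(y)\sim\frac{\ee^{\frac23y^{3/2}}}{\sqrt\pi\,y^{1/4}},\qquad
\mathcal E(-y)\sim\frac{\ee^{\ii(\frac23y^{3/2}+\frac\pi4)}}{\sqrt\pi\,y^{1/4}} .
\]
They show that $A$ is positive and continuous, and that $A(\mu,\tau)\to1$ as $\tau\to\pm\infty$, locally uniformly in $\mu>0$. So the factor $A$ below matters only when $M$ is close to a power of $\beta$.

\begin{theorem}\label{thm:digits}
Under Assumptions~\ref{ass:1} and~\ref{ass:2},
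\[
L_{m,n}\sim\frac{K\rho^{c-d-1}}\pi\int_\rho^{x_0}A(\mu(x),\tau(x))\,\ee^{-S(x)}x^{-n}\dd x,\qquad\text{as }\nti,
\]
where $K\in(0,\infty)$ is the limit, as $J\to\infty$, of
\[
K_J=\frac{\kappa_J(\rho)}{1+2\kappa_J(\rho)}\prod_{j=m}^{J-1}\frac{1+2\sqrt{V_j(\rho)}}{1+2\kappa_j(\rho)} .
\]
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:main} it suffices to show that $P_m\ee^SQ\sim KA(\mu,\tau)$ as $x\to\rho$. Write $s_j=s(j)$ and $\eps_j=V_j-V_{j+1}$. By Assumption~\ref{ass:2}, $\eps_j\asymp\eps_{2j}$ and $1/\eps_j=O(j^\vartheta)$. Hence $\ell\asymp R=o(M)$. Fix large numbers $J$ and $T$, put $J'=M-\lceil TR\rceil$, and split the product
\[
P_m\ee^S=\prod_{j=m}^{M-1}\frac{1+2s_j}{1+2\kappa_j}
\]
at $J$ and at $J'$.

\smallskip\noindent\emph{The levels $J\le j<J'$.}
Let $\Delta_j=\kappa_j-\kappa_{j+1}=s_j^2-\kappa_j^2$. By \eqref{eq:diff}, convexity and Lemma~\ref{l:real}(b), we have $\Delta_j\le\kappa_i-\kappa_{i+1}+(i-j)\eps_j$ for all $i\ge j$. Averaging over the first $\lceil\sqrt{s_j/\eps_j}\,\rceil$ such $i$ gives
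\[
\Delta_j\le2\sqrt{s_j\eps_j}=2\eta_js_j^2,\qquad\text{where }\eta_j=(\eps_j/s_j^3)^{1/2}.
\]
For $j\le M/2$ we have $j\eps_j=O(V_j)$, so $\eta_j=O(j^{-(3-\vartheta)/4})$ and $1/s_j=O(j)$. For $j>M/2$ we have $V_j\asymp(M-j)R^{-3}$, so $\eta_j=O((R/(M-j))^{3/4})$. Thus all $\eta_j$ are small. As $s_j$ is bounded, both $\kappa_j$ and $\kappa_{j+1}$ equal $s_j(1+O(\eta_j))$. With $\chi(\kappa)=\kappa/(1+2\kappa)$ we obtain
\[
\log\frac{1+2s_j}{1+2\kappa_j}=\frac{(1+O(\eta_j))\,\Delta_j}{\kappa_j(1+2\kappa_j)}
=\log\frac{\chi(\kappa_j)}{\chi(\kappa_{j+1})}+O\Bigl(\eta_j\log\frac{\kappa_j}{\kappa_{j+1}}\Bigr).
\]
We sum the errors over dyadic ranges, in which the logarithms telescope. The range $j\asymp2^i$, $j\le M/2$, contributes $O(i2^{-(3-\vartheta)i/4})$. The range $M-j\asymp2^iR$, $j>M/2$, contributes $O(2^{-3i/4})$. So the total error is arbitrarily small if $J$ and $T$ are large. The same estimate between two fixed levels shows that $\log K_J$ is a Cauchy sequence. Since $\kappa_{J'}\to0$, we conclude that
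\begin{equation}\label{eq:middle}
\lim_{T\to\infty}\limsup_{x\to\rho}\Bigl|\kappa_{J'}\prod_{j=m}^{J'-1}\frac{1+2s_j}{1+2\kappa_j}-K\Bigr|=0 .
\end{equation}

\smallskip\noindent\emph{The levels $j\ge J'$.}
It is enough to consider sequences $x\to\rho$ along which $\mu(x)$ and $\tau(x)$ have limits $\mu$ and $\tau\in[-\infty,\infty]$. Then $R^2v(M+Ry)$ converges locally uniformly to a function $\hat v$ on $\mathbb R$ with $\hat v(0)=0$. If $\tau$ is finite, then $\hat v$ has one corner, at which its value is $\tau$ and its slope changes from $-1$ to $-\mu^3$. Otherwise $\hat v$ is linear. Let $\hat f$ solve \eqref{eq:f} for $\hat v$, on the whole line, and let $F''=\hat vF$ with $F(0)=1$ and $F'(0)=0$.

For $j=M+Ry$ with $-T\le y\le0$, \eqref{eq:diff} is an Euler scheme with step $1/R$ for the Riccati equation, and $R\kappa_j$ is bounded. By Gronwall's lemma, $R\kappa_j\to-F'(y)/F(y)$ uniformly. Hence $P_j\to F(y)^{-2}$. By Lemma~\ref{l:real}(d) and dominated convergence, $B/R\to\hat B=\int_{-\infty}^0F^{-2}$. Remark~\ref{r:stab} and the identity $(\hat f/F)'=\hat f'(0)F^{-2}$ now give
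\[
RQ\to|\hat f(0)-\hat B\hat f'(0)|^{-2}=\lim_{y\to-\infty}\frac{F(y)^2}{|\hat f(y)|^2}=:\hat Q .
\]
Therefore
\[
\frac Q{\kappa_{J'}}\prod_{j=J'}^{M-1}\frac{1+2s_j}{1+2\kappa_j}\longrightarrow
\frac{\hat Q\exp\bigl(2\int_{-T}^0\sqrt{\hat v}\bigr)}{F(-T)\,|F'(-T)|}.
\]
Far to the left, $F$ is an unbounded combination of Airy functions, so $|F'|/F\sim\sqrt{\hat v}$. As $T\to\infty$, the last expression is thus asymptotic to
\begin{equation}\label{eq:lim}
\frac{\exp\bigl(2\int_{-T}^0\sqrt{\hat v}\bigr)}{\sqrt{\hat v(-T)}\;|\hat f(-T)|^2}.
\end{equation}

Let $\tau$ be finite. To the right of the corner, $\hat f=\sqrt{\pi/\mu}\;\mathcal E(\hat v/\mu^2)$. To the left, $\hat f=\sqrt\pi\,(A_1\Bi(\hat v)+A_2\Ai(\hat v))$, and matching values and derivatives gives
\[
A_1=\pi\mu^{-1/2}\bigl(\mu\Ai(\tau)\mathcal E'(\tau/\mu^2)-\Ai'(\tau)\mathcal E(\tau/\mu^2)\bigr).
\]
For large $T$ we have $2\int_{-T}^0\sqrt{\hat v}=\frac43\hat v(-T)^{3/2}+\frac43(\mu^{-3}-1)(\tau^+)^{3/2}$. So \eqref{eq:lim} tends to $A(\mu,\tau)$. If there is no corner, a single expression in $\mathcal E$ is valid on the whole line, and the limit is $1=A(\mu,\pm\infty)$. Together with \eqref{eq:middle}, this proves the theorem.
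\end{proof}

\section{Positional systems and Elias codes}\label{sec:ex}

\subsection{Indices written in base $\beta$}

Let $w_i=a+b\lfloor\log_\beta i\rfloor$ with integers $b\ge1$ and $\beta\ge2$, subject to Assumption~\ref{ass:1}. Summing a geometric series gives
\begin{equation}\label{eq:Vpos}
V_{\beta^k-1}(x)=V_\infty(x)+q(x)(\beta x^b)^k,\qquad q(x)=\frac{(\beta-1)x^{a+d-2c}}{1-\beta x^b},\qquad V_\infty=V_0-q .
\end{equation}
So $\rho$ is the smallest positive root of $(1-x^c)^2(1-\beta x^b)=4(\beta-1)x^{a+d}$. Define $\alpha>0$ by
\[
\rho^b=\beta^{-1-\alpha}.
\]
Then $\rho^{w_i}\asymp i^{-1-\alpha}$. Thus Corollary~\ref{c:short} applies if $\alpha>2$, and Theorem~\ref{thm:digits} applies if $\alpha<2$. No other case occurs.

\begin{lemma}
We have $\alpha\ne2$.
\end{lemma}

\begin{proof}
Otherwise $\xi=1/\rho$ is an algebraic integer with $\xi^b=\beta^3$ and $(\beta+1)(\xi^c-1)^2\xi^{a+d}=4\beta^2\xi^{2c}$. Since $\beta+1$ is coprime to $\beta$ and to $\xi$, it divides $4$. So $\beta=3$. Then $(\xi^c-1)^2$ is a rational power of $3$, and it is an algebraic integer coprime to $3$. Hence $\xi^c=2$, which contradicts $\xi^b=27$.
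\end{proof}

For $\alpha<2$ put $\gamma=(2-\alpha)/(2+\alpha)$ and $\varpi=(1+\alpha/2)\log\beta$. For $y\ge0$ let
\[
\Lambda(y)=\int_0^y\log(1+2\sqrt t)\dd t=\Bigl(y-\frac14\Bigr)\log(1+2\sqrt y)+\frac{\sqrt y-y}2 .
\]
For $x=\rho\ee^u\in(\rho,x_0]$ define the finite sum of elementary functions
\[
\Phi(u)=x^{2c-a-d}(1-x^b)\sum_{k\ge1}x^{-bk}\Lambda\bigl(V_{\beta^k-1}(x)^+\bigr).
\]

\begin{theorem}\label{thm:pos}
Let $\alpha<2$. There is a constant $C>0$ such that, as $\nti$,
\begin{equation}\label{eq:pos1}
L_{m,n}\sim C\rho^{-n}\int_0^{\log(x_0/\rho)}A(\mu,\tau)\,\ee^{-nu-\Phi(u)}\dd u
=\rho^{-n}\exp\bigl(-(\Psi(\log n)+o(1))\,n^\gamma\bigr).
\end{equation}
Here $\Psi$, given by \eqref{eq:Psi} below, is positive, continuous, $\varpi$-periodic and not constant. Moreover, there is a real number $t_0$ such that
\begin{equation}\label{eq:pos2}
L_{m,n}\sim C\sqrt{\frac{2\pi}{\Phi''(u_n)}}\;\rho^{-n}\ee^{-nu_n-\Phi(u_n)}
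\end{equation}
whenever $\log n$ stays bounded away from $t_0+\varpi\mathbb Z$, where $u_n$ minimizes $nu+\Phi(u)$.
\end{theorem}

\begin{proof}
Integration over the linear pieces of $v$ gives
\[
\int_0^\infty\log(1+2\sqrt{v^+})\dd t=\Phi(u)+x^{2c-a-d}\Lambda(V_0(x)).
\]
The integrand is monotone. Beyond a level $J$, the integral and the sum $S$ therefore differ by at most $2\sqrt{V_J(\rho)}$, which tends to $0$ as $J\to\infty$. Below $J$ both converge as $u\to0$. So $S(x)-\Phi(u)$ has a finite limit, and Theorem~\ref{thm:digits} yields the equivalent in \eqref{eq:pos1}.

Let $\lambda=-\rho V_\infty'(\rho)$. For integers $l$ put $\Phi_l(E)=\beta^{-(1-\alpha/2)l}\Phi(\beta^{-\alpha l}E/\lambda)$. We claim that, as $l\to\infty$ and locally uniformly in $E>0$,
\[
\Phi_l(E)\to\sigma(E)=\frac43\rho^{2c-a-d}(1-\rho^b)\sum_{i\in\mathbb Z}\beta^{(1+\alpha)i}\bigl((q(\rho)\beta^{-\alpha i}-E)^+\bigr)^{3/2}.
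\]
Indeed, only terms with $k\le l+O(1)$ are present, and $ku\to0$ for them. For $k=l+i$, \eqref{eq:Vpos} gives $\beta^{\alpha l}V_{\beta^k-1}\to q(\rho)\beta^{-\alpha i}-E$. Also $\Lambda(y)\sim\frac43y^{3/2}$ as $y\to0$. The rescaled $k$th term is $O(\beta^{(1-\alpha/2)i})$, so dominated convergence applies. The same estimates hold in a complex neighbourhood of every $E$ which is not one of the points $q(\rho)\beta^{-\alpha i}$. There the functions $\Phi_l$ are analytic, and their derivatives converge too.

The function $\sigma$ is strictly convex and $C^1$, and $\sigma(\beta^{-\alpha}E)=\beta^{1-\alpha/2}\sigma(E)$. In particular $\Phi(u)\sim\sigma(\lambda u)$ as $u\to0$. Define $\Psi$ by
\begin{equation}\label{eq:Psi}
\nu^\gamma\,\Psi(\log\nu)=\min_{E>0}\bigl(\nu E/\lambda+\sigma(E)\bigr)\qquad(\nu>0).
\end{equation}
Then $\Psi$ is positive and continuous, and the scaling relation makes it $\varpi$-periodic. If it were constant, then Legendre duality would make $\sigma$ a multiple of a power of $E$. But $\sigma$ is not $C^2$ at $q(\rho)$.

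Write $n=\ee^{\varpi l}\nu$ with $1\le\nu<\ee^\varpi$, and $u=\beta^{-\alpha l}E/\lambda$. Then
\[
nu+\Phi(u)=\beta^{(1-\alpha/2)l}\bigl(\nu E/\lambda+\Phi_l(E)\bigr).
\]
Let $E(\nu)$ be the unique minimizer in \eqref{eq:Psi}. We have $A\asymp1$ and $\Phi(u)\sim\sigma(\lambda u)$, and values of $u$ bounded away from $0$ contribute exponentially little in $n$. So the integral concentrates on any fixed neighbourhood of $E(\nu)$, and the second part of \eqref{eq:pos1} follows.

Finally let $t_0=\log(-\lambda\sigma'(q(\rho)))$. If $\log n$ stays away from $t_0+\varpi\mathbb Z$, then $E(\nu)$ stays away from the points $q(\rho)\beta^{-\alpha i}$. Near $E(\nu)$ we then have $|\tau|\asymp\beta^{(2-\alpha)l/3}$, so $A\to1$. There $\Phi_l''$ is bounded away from $0$ and $\Phi_l'''$ is bounded. Laplace's method gives \eqref{eq:pos2}.
\end{proof}

\begin{remark}
Let every abstraction, every application and every binary digit count one, so that $\beta=2$ and $a=b=c=d=1$. Then $\rho\approx0.25806$ is the real root of $1-4x+x^2-2x^3$, and
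\[
\alpha\approx0.954,\qquad\gamma\approx0.354 .
\]
The number of all terms, open or closed, is of order $n^{-3/2}\rho^{-n}$ by the usual square-root singularity. So the proportion of closed terms is $\exp(-\Theta(n^\gamma))$. Doubling all sizes gives Tromp's encoding with Elias's $\gamma$ code for the indices.
\end{remark}

\subsection{Elias's $\delta$ code}

Tromp's encoding with one tag bit and the $\delta$ code has $c=d=2$ and
\[
w_i=2+k+2\lfloor\log_2(k+1)\rfloor,\qquad k=\lfloor\log_2i\rfloor .
\]
The series $\sum x^{e_i}$ has radius of convergence $1/2$. Its value there is $1/8$, which is less than $(1-2^{-2})^2/4=9/64$. So $\rho=1/2$, and the generating function of all terms has no square-root singularity at $\rho$. Nevertheless Assumption~\ref{ass:2} holds, and Theorem~\ref{thm:digits} gives an asymptotic equivalent. Its leading behaviour is of a third kind.

\begin{proposition}
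For this encoding, $\log_2L_{m,n}=n-(1+o(1))\,\dfrac{n\log\log n}{\log n}$.
\end{proposition}

\begin{proof}
Let $l=\log_2h\to\infty$, fix $0<\eta<1$, and put $x=\ee^t/2$ with $t=(1\pm\eta)(\log l)/l$. For $k\le l$, the indices with $k+1$ binary digits contribute $\Theta(\ee^{tk}(k+1)^{-2})$ to $\sum x^{e_i}$. With the minus sign, the blocks $k\le l/\log l$ contribute $1/8+o(1)$ by dominated convergence, and the others contribute $O(l^{-\eta}\log l)$. So $V_h(x)>0$. With the plus sign, the last $\lfloor l/\log l\rfloor$ complete blocks below $h$ contribute $\Theta(l^\eta/\log l)$. So $V_h(x)<0$. Hence $\log_2(2\rho_h)\sim\log\log h/\log h$.

The upper bound now follows from $L_{m,n}\rho_h^{n+d}\le Y_m^h(\rho_h)\le1/2$ with $h=n+m$. For the lower bound use Corollary~\ref{c:poly} at $x=\rho_h$ with $h=\lfloor n/\log^2n\rfloor$, where $S(x)=O(h)$.
\end{proof}

\end{document}
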